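\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\actson}{\curvearrowright}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof that ball averages on $\mathrm{PSL}_2(\R)$\\ can diverge for an $L^1$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen and Burton found an ergodic action of $\mathrm{PSL}_2(\R)$ and an integrable function whose ball averages are unbounded almost everywhere. This note gives a short proof of their theorem. The action is induced from the $3$-adic odometer, and the function is read off from the digits of the $3$-adic coordinate.
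\end{abstract}

\tableofcontents

\section{Introduction}

By Birkhoff's theorem, the time averages of an integrable function under a probability-measure-preserving (pmp) transformation converge almost everywhere. Lindenstrauss extended this to averages over tempered F\o lner sequences in amenable groups \cite{Lin}. For non-amenable groups it is natural to average over balls or spheres. Pointwise theorems of this kind were proved by Nevo and Stein for free groups \cite{NS} and by Nevo for $\mathrm{PSL}_2(\R)$ \cite{Nev}, for functions in $L^p$ with $p>1$.

Neither theorem holds at $p=1$. Tao showed this for free groups \cite{Tao} by adapting Ornstein's counterexample for powers of a self-adjoint Markov operator \cite{Orn}. Bowen and Burton then treated $\mathrm{PSL}_2(\R)$ \cite{BB}. They build a sequence of hyperbolic surfaces by repeatedly opening a cusp into a short geodesic and gluing two copies of the result to a pair of pants. Their proof needs the continuity of ball averages under this deformation, Nevo's theorem at each gluing, and an infinite product of the resulting actions.

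The proof below works over one fixed surface and needs none of these steps. Apart from textbook facts on the hyperbolic plane and the level $2$ congruence group, it uses only the Howe--Moore theorem and the strong law of large numbers.

\subsection{The main theorem}

Let $G=\mathrm{PSL}_2(\R)$ act on the upper half-plane $\HH$, equipped with the metric $d$ of curvature $-1$. Choose $p_0\in\HH$ and a Haar measure $\lambda$ on $G$, and put $F_r=\{g\in G: d(p_0,gp_0)\le r\}$. For a pmp action $G\actson(X,\mu)$ and $f\in L^1(X,\mu)$, write
\[
\A_rf(x)=\frac{1}{\lambda(F_r)}\int_{F_r}f(g\cdot x)\dd\lambda(g),
\qquad
\M f(x)=\sup_{r\ge1}\A_r|f|(x).
\]

\begin{thm}[Bowen--Burton]\label{main}
For some ergodic pmp action $G\actson(X,\mu)$ and some nonnegative $f\in L^1(X,\mu)$, we have $\M f=\infty$ almost everywhere. At almost every $x$, the averages $\A_rf(x)$ have no limit, finite or infinite, as $r\to\infty$.
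\end{thm}

\subsection{An overview of the construction}

Lift one cusp of the thrice-punctured sphere to a family of disjoint horoballs in $\HH$. A homomorphism from the fundamental group onto $\Z$ gives each horoball an integer label $j$. Adding a random $3$-adic integer $z$ to all labels makes the labelling invariant in distribution. Given a function $\tau\ge0$ on the $3$-adic integers, we push the mass of the horoball labelled $z+j$ down to depth $\tau(z+j)$. The total mass does not depend on $\tau$.

A horoball at distance $s$ from $p_0$, with its mass at depth $t$, contributes about $e^{-s}$ to the average over a ball of radius slightly more than $s+t$. About $e^s$ horoballs lie at distance roughly $s$. So this shell of horoballs contributes a constant to the average of radius $r$, provided a fixed fraction of them have depth about $r-s$. We arrange this for many shells and a single radius $r$.

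To do so, let $\tau(z)$ be a sum of $n$ widely separated digits of $z$, with rapidly increasing weights $T_1,\dots,T_n$, and take $r=\tau(z)$. The labels in the shell at distance about $T_k$ are equidistributed in the first $k$ of these digits, but they usually agree with $z$ in all the later ones. If the $k$th digit of $z$ is $1$, then a third of the labels have $0$ there, and their depths are about $r-T_k$. Thus a positive proportion of the $n$ digits contribute a constant each.

Time delays on widely separated scales are Ornstein's idea, and the digit expansion can be viewed as an unrolled form of the doubling recursion in \cite{Orn,Tao,BB}. Creating a delay by pushing mass into a cusp is due to Bowen and Burton. Inequality \eqref{push} below comes from the proof of \cite[Proposition 7.1]{BB}, and is reproved here. Counting by means of mixing, as in Lemma \ref{shells}(2), is Margulis's method (see \cite{EM}), and cyclic covers are a classical source of slow mixing \cite{Ran}. What is new is the use of the odometer in place of gluing. Its high digits are exactly constant on the relevant shells, so there are no approximation errors to carry from one scale to the next.

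\section{A quantitative version}

This section derives Theorem \ref{main} from the following statement.

\begin{lem}\label{quant}
There are an ergodic pmp action $G\actson(X,\mu)$ and nonnegative functions $f_1,f_2,\dots$ on $X$ with $\|f_n\|_1\le1$ such that $\liminf_{n\to\infty}\M f_n(x)/n>0$ for almost every $x$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} from Lemma \ref{quant}]
Put $f=\sum_{n\ge1}2^{-n}f_{4^n}$. Then $\|f\|_1\le1$, and $\M f\ge2^{-n}\M f_{4^n}$ for every $n$. The right side tends to infinity almost everywhere, so $\M f=\infty$ almost everywhere.

For each integer $N\ge1$ we have $\int\A_Nf\dd\mu\le1$. Hence, for almost every $x$, all the numbers $\A_Nf(x)$ are finite, and so $\A_rf(x)$ is bounded on each interval $1\le r\le N$. It follows that $\limsup_{r\to\infty}\A_rf=\infty$ almost everywhere. By Fatou's lemma, $\liminf_{N\to\infty}\A_Nf<\infty$ almost everywhere.
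\end{proof}

\section{Geometric preliminaries}

This section defines the labelled horoballs and the action. Write $|E|$ for the hyperbolic area of $E\subset\HH$. Let $B_r(p)$ be the open ball of radius $r$ about $p$, which is empty if $r\le0$, and let $B_r=B_r(p_0)$. For $r>0$ the area $|B_r|=2\pi(\cosh r-1)$ is at most $\pi e^r$, and it is asymptotic to $\pi e^r$ as $r\to\infty$.

\subsection{Labelled horoballs}

Let $\Gamma<G$ be the principal congruence subgroup of level $2$. It is freely generated by
\[
a(w)=w+2,\qquad b(w)=\frac{w}{2w+1},
\]
and the open ideal quadrilateral $D$ with vertices $-1,0,1,\infty$ is a fundamental domain, of area $2\pi$. Let $\chi:\Gamma\to\Z$ be the homomorphism with $\chi(a)=0$ and $\chi(b)=1$.

For $t\ge0$ let $H[t]=\{w:\im w>e^t\}$, and let $H=H[0]$. These horoballs are preserved by $a$. If $\gamma\in\Gamma\setminus\langle a\rangle$, then the lower left entry of $\gamma$ is a nonzero even integer, so $\im\gamma w\le1/(4\im w)$. Hence the horoballs $\gamma H$, for $\gamma\in\Gamma/\langle a\rangle$, are pairwise disjoint. Since $H$ lies in the union of the closures of the tiles $a^kD$, it is the only one of these horoballs that meets $D$. For $j\in\Z$ put
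\[
U_j[t]=\bigcup_{\chi(\gamma)=j}\gamma H[t],\qquad U_j=U_j[0].
\]
The sets $U_j$ are pairwise disjoint, and
\begin{equation}\label{labels}
\gamma U_j[t]=U_{j+\chi(\gamma)}[t],
\qquad
|D\cap U_j[t]|=\begin{cases}2e^{-t}&\text{if }j=0,\\ 0&\text{if }j\ne0.\end{cases}
\end{equation}

\subsection{The action}

Let $Z$ be the group of $3$-adic integers, with Haar probability measure $\nu$. Write $z=\sum_{i\ge0}z_i3^i$. Under $\nu$ the digits $z_i$ are independent and uniform in $\{0,1,2\}$.

Let $\Gamma$ act on $G\times Z$ and on $\HH\times Z$ by $\gamma(\,\cdot\,,z)=(\gamma\,\cdot\,,z-\chi(\gamma))$. Define
\[
X=\Gamma\backslash(G\times Z),\qquad h\cdot[g,z]=[gh^{-1},z]\quad(h\in G).
\]
Restricting $\lambda\times\nu$ to the fundamental domain $\{g:gp_0\in D\}\times Z$ and normalizing gives a $G$-invariant probability measure $\mu$ on $X$. An invariant subset of $X$ lifts to a set $G\times E$ with $E+1=E$. Such an $E$ is null or conull because $\Z$ is dense in $Z$. So the action is ergodic.

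We regard a $\Gamma$-invariant Borel function $f\ge0$ on $\HH\times Z$ as the function $[g,z]\mapsto f(gp_0,z)$ on $X$. The map $h\mapsto h^{-1}p_0$ sends $\lambda$ to a multiple of area, so
\begin{equation}\label{dictionary}
\|f\|_1=\frac1{2\pi}\int_Z\int_Df(p,z)\dd p\dd\nu(z),
\qquad
\A_rf[g,z]=\frac1{|B_r|}\int_{B_r(gp_0)}f(p,z)\dd p.
\end{equation}

\section{Reduction to a choice of delays}

This section reduces Lemma \ref{quant} to a statement about functions on $Z$. For $j\in\Z$, $r\in\R$ and a Borel function $\tau:Z\to[0,\infty)$, define
\[
u_j(r)=e^{-r}|B_r\cap U_j|,
\qquad
S_\tau(z)=\sum_{j\in\Z}u_j\big(\tau(z)-\tau(z+j)\big).
\]

\begin{lem}\label{delays}
There are Borel functions $\tau_n:Z\to[0,\infty)$ with $\liminf_{n\to\infty}S_{\tau_n}(z)/n>0$ for almost every $z$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{quant} from Lemma \ref{delays}]
Given $\tau$, let
\[
f_\tau(p,z)=\sum_{j\in\Z}e^{\tau(z+j)}\,1_{U_j[\tau(z+j)]}(p).
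\]
By \eqref{labels} and \eqref{dictionary}, this function is $\Gamma$-invariant and $\|f_\tau\|_1=1/\pi$.

Let $q\in\HH$ and $t\ge0$. The isometry $w\mapsto\re q+e^t(w-\re q)$ maps $H$ onto $H[t]$ and moves $q$ a distance $t$. It therefore maps $B_{r-t}(q)\cap H$ into $B_r(q)\cap H[t]$. Taking $q=\gamma^{-1}p_0$ and summing over the cosets $\gamma\langle a\rangle$ with $\chi(\gamma)=j$, we get
\begin{equation}\label{push}
|B_r\cap U_j[t]|\ge|B_{r-t}\cap U_j|=e^{r-t}u_j(r-t).
\end{equation}
Now fix $z$ and take $r=\tau(z)$. Using \eqref{push} with $t=\tau(z+j)$ for each $j$ gives
\[
\int_{B_r}f_\tau(p,z)\dd p\ge e^rS_\tau(z).
\]
For $g\in G$ put $\rho=1+d(p_0,gp_0)$. The ball $B_{r+\rho}(gp_0)$ contains $B_r$, has radius at least $1$, and has area at most $\pi e^{r+\rho}$. By \eqref{dictionary},
\[
\M f_\tau[g,z]\ge\pi^{-1}e^{-\rho}S_\tau(z).
\]
Since $\rho$ does not depend on $\tau$, the functions $f_n=f_{\tau_n}$ satisfy Lemma \ref{quant}.
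\end{proof}

\section{Near and far horoballs}

This section proves the two properties of $u_j$ that we need: nearby labels are bounded, and distant labels fill every residue class. The second rests on the following theorem (\cite{HM}; see also \cite[Chapter III]{BM}).

\begin{thm}[Howe--Moore]\label{mixing}
Let $\Lambda<G$ be a lattice, and give $\Lambda\backslash G$ its invariant probability measure. If $\phi,\psi\in L^2(\Lambda\backslash G)$, then $\int\phi(yh)\psi(y)\dd y\to\int\phi\int\psi$ as $h$ leaves every compact subset of $G$.
\end{thm}

\begin{lem}\label{shells}\leavevmode
\begin{enumerate}
\item[(1)] For every $s>0$ there is $J(s)$ such that $u_j(r)=0$ whenever $r\le s$ and $|j|>J(s)$.
\item[(2)] For every integer $m\ge1$ there is $R(m)>0$ such that, for every residue class $Q\subset\Z$ modulo $m$ and every $r\ge R(m)$,
\[
\sum_{j\in Q}u_j(r)\ge\frac1{6m}.
\]
\end{enumerate}
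\end{lem}

\begin{proof}
(1) A horoball that meets $B_s$ contains a ball of radius $1$ lying in $B_{s+2}$. Our horoballs are disjoint, so only finitely many of them meet $B_s$.

(2) The lattice $\Lambda=\chi^{-1}(m\Z)$ preserves $W=\bigcup_{j\in Q}U_j$. Its fundamental domain $\bigcup_{l=0}^{m-1}b^lD$ has area $2\pi m$ and, by \eqref{labels}, meets $W$ in area $2$. Let $\phi$ and $\psi$ be the indicator functions of $\{\Lambda g:gp_0\in W\}$ and $\{\Lambda g:gp_0\in B_1\}$. Then $\int\phi=1/(\pi m)$ and $\int\psi>0$. Since $\lambda(F_r)\to\infty$, averaging Theorem \ref{mixing} over $h\in F_r$ gives
\[
\int\psi\,\A_r\phi\longrightarrow\frac1{\pi m}\int\psi,
\qquad\text{where}\quad
\A_r\phi(\Lambda g)=\frac{|B_r(gp_0)\cap W|}{|B_r|}.
\]
So for every large $r$ there is $p\in B_1$ with $|B_r(p)\cap W|\ge|B_r|/(2\pi m)$. As $B_r(p)\subset B_{r+1}$,
\[
\sum_{j\in Q}u_j(r+1)=e^{-r-1}|B_{r+1}\cap W|\ge\frac{e^{-r-1}|B_r|}{2\pi m}.
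\]
The right side tends to $1/(2em)>1/(6m)$. There are only finitely many classes $Q$, so one threshold $R(m)$ works for all of them.
\end{proof}

\section{The end of the proof}

It remains to choose the delays. Scale $k$ uses two digits of $z$. The one in position $\alpha_k$ sets the delay, and the one in position $\beta_k$ stops carries.

\begin{proof}[Proof of Lemma \ref{delays}]
Start with $\tau_0=0$ and $\alpha_1=0$. Given $\tau_{k-1}$ and $\alpha_k$, put
\[
m_k=3^{\alpha_k+1},\qquad
T_k=R(m_k)+\max\tau_{k-1},\qquad
\tau_k(z)=\tau_{k-1}(z)+T_k\,z_{\alpha_k}.
\]
Then choose an integer $\beta_k>\alpha_k$ with $3^{\beta_k}\ge J(\max\tau_k)$, and set $\alpha_{k+1}=\beta_k+1$. Note that $\tau_k(z)$ depends only on $z$ modulo $m_k$.

Call $k$ \textbf{good} for $z$ if $z_{\alpha_k}=z_{\beta_k}=1$. We claim that for all $z$ and $n$,
\begin{equation}\label{count}
S_{\tau_n}(z)\ge\frac1{18}\,\#\{1\le k\le n: k\text{ is good for }z\}.
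\end{equation}
The events ``$k$ is good'' are independent and have probability $1/9$, so the lemma follows from \eqref{count} and the strong law of large numbers.

To prove the claim, fix $z$ and $n$. For each good $k\le n$ let
\[
I_k=\{j\in\Z:\ |j|\le3^{\beta_k}\text{ and }(z+j)_{\alpha_k}=0\}.
\]
Since $z_{\beta_k}=1$, the residue of $z$ modulo $3^{\beta_k+1}$ lies in $[3^{\beta_k},2\cdot3^{\beta_k})$. Adding $j\in I_k$ keeps this number in $[0,3^{\beta_k+1})$, and so changes no digit of $z$ beyond position $\beta_k$. Therefore
\begin{equation}\label{cancel}
\tau_n(z)-\tau_n(z+j)=\tau_k(z)-\tau_k(z+j)\qquad(j\in I_k).
\end{equation}
Also, for $j\in I_k$, the index $k$ is the largest $l$ with $(z+j)_{\alpha_l}\ne z_{\alpha_l}$. Hence the sets $I_k$ are pairwise disjoint. All terms of $S_{\tau_n}(z)$ are nonnegative, so it suffices to show that those with $j\in I_k$ add up to at least $1/18$.

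The integers $j$ with $(z+j)_{\alpha_k}=0$ form $m_k/3$ residue classes $Q$ modulo $m_k$. On each such class, $\tau_k(z)-\tau_k(z+j)$ takes a constant value $r_Q$. Since $z_{\alpha_k}=1$,
\[
R(m_k)=T_k-\max\tau_{k-1}\le r_Q\le\max\tau_k.
\]
By the upper bound, the choice of $\beta_k$ and Lemma \ref{shells}(1), we have $u_j(r_Q)=0$ for $j\in Q\setminus I_k$. By the lower bound, Lemma \ref{shells}(2) applies at $r_Q$. Together with \eqref{cancel}, this gives
\[
\sum_{j\in I_k}u_j\big(\tau_n(z)-\tau_n(z+j)\big)
=\sum_Q\sum_{j\in Q}u_j(r_Q)
\ge\frac{m_k}{3}\cdot\frac1{6m_k}=\frac1{18}.
\]
This proves \eqref{count}, and with it Theorem \ref{main}.
\end{proof}

\section{Two questions}

The construction depends on the high digits of $z$ changing slowly along orbits. It therefore does not settle the question, raised in \cite{BB}, of whether the $L^1$ theorem holds for actions with spectral gap. The proof also gives no bound on the weights $T_k$, and so no integrability of $f$ beyond $L^1$. How slowly can the weights grow, and to which Orlicz spaces can a counterexample belong?

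\end{document}
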